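\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\spr}{spread}
\DeclareMathOperator{\dft}{defect}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\avg}{avg}

\begin{document}
\title{Competing No-Signalling Teams and Interrogators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that interactive proofs with two competing teams of no-signalling provers capture exactly PSPACE, for any constant number of provers and any constant number of rounds. The proof replaces the no-signalling equations by a penalty collected by \emph{interrogators}, adaptive questioners who may approach the provers out of order, and solves the penalised game by nested multiplicative weights. The penalty is justified by a completion theorem that does not involve the alphabet sizes: a nonnegative tensor whose mass is close to one under every interrogator is dominated by a slightly inflated no-signalling strategy.
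\end{abstract}

\section{Introduction}

In an interactive proof with \emph{competing teams}, a randomised polynomial-time verifier questions two groups of provers about its input. One group argues for acceptance and the other for rejection. The members of a group may coordinate in any way that is \emph{no-signalling}: what some of them answer must carry no information about what the others were asked. The value of such an interaction is the optimum of an exponentially large linear program, so the model lies in EXP, and its smallest version already contains PSPACE. The problem is to locate it when the numbers of provers and rounds are arbitrary constants.

For one prover per team, one round gives PSPACE and polynomially many rounds give EXP~\cite{FK}. The PSPACE bound was extended in~\cite{GW} to protocols that finish with one prover before turning to the other. For a single team and a single round, two provers give PSPACE~\cite{IKM,Ito} and polynomially many give EXP~\cite{KRR}. In between, Holden and Kalai~\cite{HK} placed $O(\sqrt{\log n})$ provers in PSPACE, provided that the error is negligible. This is a real restriction, since parallel repetition need not reduce the error of three no-signalling provers~\cite{HY}. The two lines of work meet in a theorem of Gutoski~\cite{Gut}, the closest predecessor of ours: two teams of \emph{two} provers, questioned for \emph{one} round, give PSPACE. He left the larger classes open. Ito~\cite{Ito} had likewise identified a third prover and a second round as separate obstacles.

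These upper bounds come from algorithms of two kinds. Those of the first kind~\cite{Ito,HK} weaken the no-signalling equations to inequalities and call a parallel solver for packing and covering programs~\cite{LN,You}. For two provers nothing is lost by doing so. For more provers one gets the \emph{sub-no-signalling} strategies of~\cite{LW}, and the conversion back in~\cite{HK} keeps only a fraction of the acceptance probability.

Algorithms of the second kind~\cite{Gut,GW} admit illegal strategies, charge a penalty for them, run multiplicative weights, and round the result. In~\cite{Gut} the penalty is a statistical distance between marginals. With three provers such a penalty cannot be exact, as we show in Appendix~\ref{app}. Moreover, the learning step of~\cite{Gut} relies on the distribution of the questions being fixed, which stops being true in the second round.

\paragraph{Contributions}
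We show that the model equals PSPACE for all constant numbers of provers and rounds, with any inverse-polynomial gap between completeness and soundness. Teams, additional provers and adaptive rounds are handled at the same time, and the no-signalling conditions may be imposed on an arbitrary family of sets of moves. The bound therefore holds for each of the usual multi-round definitions. It also holds for polynomially many provers when only coalitions of constant size are shielded from signals.

We follow the plan of the second kind of algorithm, with a new penalty and a new solver. The penalty lets an adversary ask some of the questions, hear the answers, and only then choose the remaining questions. Our completion theorem shows that this detects all signalling that matters. Like the conversion in~\cite{HK}, it adds mass on which some provers give default answers, and its bookkeeping is the inclusion--exclusion behind the Collins--Gisin coordinates~\cite{CG}.

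The solver uses the counterfactual decomposition of regret~\cite{ZJBP} and lets later moves learn faster than earlier ones. Learning rates that depend on depth appear in~\cite{LFO}. One variable, which ties the different orders of questioning together, has no natural scale. We keep it under a cap that grows multiplicatively wherever it binds, in the spirit of~\cite{LN,You}.

\section{Overview}

A \emph{team} is a nonempty finite set $E$ of \emph{moves} together with a family $\cL$ of subsets of $E$ that contains $\emptyset$ and $E$ and is closed under intersection. Each move $e$ has finite nonempty sets $Q_e$ of questions and $A_e$ of answers. We write $Q_S$ and $A_S$ for their products over $S\subseteq E$, and put $\Omega=Q_E\times A_E$. A \emph{tensor} is a function $g:\Omega\to\mathbb R$, written $g(a|q)$. Its \emph{marginal} on $S$ is
\[
g_S(a_S|q)=\sum_{a_{E\setminus S}}g(a|q).
\]
A tensor $p\ge0$ is a \emph{no-signalling strategy} if $p_\emptyset\equiv1$ and, for every $S\in\cL$, the marginal $p_S$ does not depend on $q_{E\setminus S}$. Let $\NS$ be the set of these strategies. Closure under intersection costs no generality, since the conditions for $S$ and $T$ imply the one for $S\cap T$.

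\begin{example}\label{ex:models}
For $k$ provers and $r$ rounds, take $E=[k]\times[r]$. Given $t_1,\dots,t_k\in\{0,\dots,r\}$, let $E(t_1,\dots,t_k)=\{(i,t):t\le t_i\}$. The \emph{standard team} has all these sets in $\cL$; this is the time-ordered condition of~\cite{GWCAN}. Other choices of $\cL$ describe the weaker conditions of~\cite{AHT}, provers who may confer between rounds, or one-way communication.
\end{example}

A \emph{chain} of length $j$ is a sequence $\gamma=(\emptyset=S_0\subsetneq\dots\subsetneq S_j=E)$ in $\cL$. Its \emph{blocks} are the sets $B_i=S_i\setminus S_{i-1}$. The set of all chains is $\Gamma$.

A \emph{game} has two teams, and we mark the objects of the second with a prime. The moves of both are partitioned into a sequence of \emph{turns}. Each turn belongs to one team, and the turns of the two teams are, in order, the blocks of chains $\gamma_0$ and $\gamma_0'$. In each turn a referee draws the questions from a distribution that depends on the transcript so far, and receives the answers. Let $\rho(\omega,\omega')$ be the product of the referee's probabilities along the transcript $(\omega,\omega')\in\Omega\times\Omega'$. At the end the referee accepts with probability $V(\omega,\omega')$. We set
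\[
U(x,x')=\sum_{\omega,\omega'}\rho(\omega,\omega')V(\omega,\omega')\,x(\omega)\,x'(\omega'),
\qquad
\val=\max_{p\in\NS}\ \min_{p'\in\NS'}U(p,p').
\]
The \emph{height} $H$ of the game is the maximum of the number of turns and the lengths of all chains of both teams. Put $K=\max(|\Gamma|,|\Gamma'|)$. Let $N\ge\max(2,|\Omega||\Omega'|)$ bound the bit size of the game, whose probabilities are rational.

Now consider a polynomial-time verifier with private coins and two standard teams of $k$ provers. In each of $r$ rounds it questions the first team and then the second, and its questions may depend on all earlier answers. Simultaneous questioning is a special case. A language is in $\mathrm{MRG}^{\mathrm{ns}}[k,r]$ if, for some such verifier, the value is at least $c(n)$ on its members of length $n$ and at most $s(n)$ on all other strings of length $n$. Here $c$ and $s$ are computable in polynomial time and $c-s\ge1/\mathrm{poly}(n)$. Our first main result is the following.

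\begin{thm}\label{thm:main}
For all constants $k,r\ge1$, we have $\mathrm{MRG}^{\mathrm{ns}}[k,r]=\mathrm{PSPACE}$.
\end{thm}

It is a consequence of an algorithm for explicitly given games.

\begin{thm}\label{thm:alg}
Given a game and a positive integer $1/\varepsilon$, the value can be approximated within $\varepsilon$ in deterministic space $(HK\varepsilon^{-1}\log N)^{O(H)}$.
\end{thm}

\subsection{No-signalling and tensors}\label{sec:tensors}

Let $C_1,\dots,C_n$ be finite sets and let $I\subseteq[n]$. A \emph{plan} controlling $I$ is a function on $C_1\times\dots\times C_n$ of the form
\[
\pi(s)=\prod_{i\in I}\pi_i(s_i\,|\,s_{<i}),
\]
where each \emph{factor} $\pi_i(\cdot|h)$ is a probability distribution on $C_i$. This is the sequence form of~\cite{KMS}. For a \emph{history} $h\in C_1\times\dots\times C_{i-1}$, we write $\pi(h)$ for the product of the factors at positions before $i$.

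A chain $\gamma$ arranges each element of $\Omega$ as a sequence $(q_{B_1},a_{B_1},\dots,q_{B_j},a_{B_j})$. Let $\cX_\gamma$ be the set of plans controlling the answers. Let $\cW_\gamma$ be the set of plans controlling the questions, which we call \emph{interrogators}. For a tensor $g\ge0$, put $\|g\|_\gamma=\max_{w\in\cW_\gamma}\ip wg$. This quantity is monotone and subadditive in $g$. The results of this subsection are proved in Section~\ref{sec:proofs1}.

\begin{lem}\label{lem:basic}
Let $\gamma$ be a chain and $g\ge0$ a tensor.
\begin{enumerate}
\item[(i)] $\ip wx=1$ for all $w\in\cW_\gamma$ and $x\in\cX_\gamma$.
\item[(ii)] $\cX_\gamma$ is convex, contains $\NS$, and consists of tensors with entries in $[0,1]$.
\item[(iii)] $\|g\|_\gamma=\max_{q_{B_1}}\sum_{a_{B_1}}\cdots\max_{q_{B_j}}\sum_{a_{B_j}}g(a|q)$.
\item[(iv)] $U(g,x')\le\|g\|_{\gamma_0}$ for all $x'\in\cX_{\gamma_0'}$.
\end{enumerate}
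\end{lem}

A no-signalling strategy thus has mass exactly one under every interrogator, whatever the chain. We need a robust converse. For a tensor $z\ge 0$, define
\[
\spr_\gamma(z)=\max_{w\in\cW_\gamma}\ip wz-\min_{w\in\cW_\gamma}\ip wz ,
\]
and let $\gamma_*=(\emptyset,E)$ be the shortest chain.

\begin{thm}[Completion]\label{thm:completion}
For every tensor $z\ge0$ there is $p\in\NS$ such that, entrywise,
\[
z\le\Big(\|z\|_{\gamma_*}+\sum_{\gamma\ne\gamma_*}\spr_\gamma(z)\Big)\,p .
\]
\end{thm}

In the algorithm, a team keeps a separate plan for each chain. These plans are never compared with one another, only with a common tensor. We write $(\cdot)_+$ for the entrywise positive part.

\begin{defn}
For plans $x^\gamma\in\cX_\gamma$ $(\gamma\in\Gamma)$ and a tensor $z\ge0$, let
\[
\dft(x,z)=\sum_{\gamma\in\Gamma}\Big(2\,\|(x^\gamma-z)_+\|_\gamma+\|z\|_\gamma-1\Big).
\]
\end{defn}

\begin{prop}\label{prop:round}
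For all such $x$ and $z$ there is $p\in\NS$ with $U(p,x')\ge U(x^{\gamma_0},x')-2\dft(x,z)$ for every $x'\in\cX_{\gamma_0'}$.
\end{prop}

\subsection{Learning at several speeds}\label{sec:learning}

The algorithm is a nest of $2H+2$ loops. A \emph{time} is a tuple $t=(t_1,\dots,t_{2H+2})$, where $t_{2H+1}\in[T_0]$ and every other coordinate lies in $[T]$. Times are visited in lexicographic order. A \emph{run at level $d$} is the set of times with a given prefix $t_{<d}$. Fixing $t_d$ as well gives a \emph{step} of that run. The only run at level $1$ consists of all times. We choose
\[
T_0=\frac{8K(1+\lceil\log_2N\rceil)}{\varepsilon},\qquad
\eta=\frac{\varepsilon}{60HK^2T_0},\qquad
T=\eta^{-2}\lceil\log_2N\rceil,
\]
and abbreviate
\[
\delta=2\eta H=\frac{\varepsilon}{30K^2T_0},\qquad \beta=\frac{1+\log_2N}{T_0}\le\frac{\varepsilon}{8K}.
\]

A \emph{learner} holds a plan $\pi^t$ at each time $t$ and then receives a \emph{gain} $g^t$, a real function on the same sequences. It controls a set $I$ of at most $H$ positions, each with at most $N$ choices. For $i\in I$, a history $h$ and a choice $c\in C_i$, the \emph{local gain} is
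\[
\ell^t(h,c)=\sum_{s:\ s_{\le i}=(h,c)}g^t(s)\prod_{i'\in I,\ i'>i}\pi^t_{i'}(s_{i'}|s_{<i'}).
\]
Each $i\in I$ has a level $d(i)\ne2H+1$, and each history $h$ preceding it has a \emph{scale} $b^t(h)\ge0$. The scales are \emph{admissible with bound $B$} if
\begin{enumerate}
\item[(S1)] $b^t(h)$ is constant during every run at level $d(i)$;
\item[(S2)] $|\ell^t(h,c)|\le b^t(h)$ for all $c$;
\item[(S3)] $\sum_h\pi^*(h)\,b^t(h)\le B$ for each $i\in I$ and each plan $\pi^*$ controlling $I$.
\end{enumerate}
At the start of each run at level $d(i)$, the factor $\pi_i(\cdot|h)$ is reset to the uniform distribution. It stays fixed during a step. After the step, the probability of $c$ is multiplied by $1+\eta\,\bar\ell(h,c)/b(h)$ and the distribution is renormalised. Here $\bar\ell$ is the average of $\ell^t$ over the step, and $0/0=0$. The results of this subsection are proved in Section~\ref{sec:proofs2}.

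\begin{lem}\label{lem:regret}
Consider a run at a level $d\le\min_{i\in I}d(i)$ during which the scales are admissible with bound $B$. For every plan $\pi^*$ controlling $I$, the average of $\ip{g^t}{\pi^*-\pi^t}$ over the run is at most $\delta B$.
\end{lem}

We describe the process for the first team. The second team runs its own copy at the same times, with $V$ replaced by $1-V$. From now on we usually omit the superscript $t$.

\begin{defn}[The process]\label{def:process}
For each $\gamma\in\Gamma$ there are three learners: a \emph{claim} $x^\gamma\in\cX_\gamma$, an \emph{auditor} $w^\gamma\in\cW_\gamma$ and a \emph{pricer} $v^\gamma\in\cW_\gamma$. There are also two tensors, the \emph{cap} $\kappa$ and the \emph{supply} $z$.

\emph{Levels.} If $\gamma=\gamma_0$, let $\iota_i$ be the number of the turn in which the block $B_i$ is played. Otherwise let $\iota_i=i$. The auditor chooses $q_{B_i}$ at level $2\iota_i-1$, and the claim chooses $a_{B_i}$ at level $2\iota_i$. All choices of the pricer have level $2H+2$.

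\emph{Cap.} At the start of each run at level $2H+1$, all entries of $\kappa$ are set to $1/N$. After each step of this run, the average of $z$ over the step is added to $\kappa$.

\emph{Supply.} At each time and for each $\omega\in\Omega$, let $u^*(\omega)$ be the least minimiser on $[0,\infty)$ of
\[
\varphi_\omega(u)=2\sum_\gamma w^\gamma(\omega)\,(x^\gamma(\omega)-u)_++u\sum_\gamma v^\gamma(\omega),
\]
and set $z(\omega)=\min(u^*(\omega),\kappa(\omega))$. Take $\theta^\gamma(\omega)\in[0,1]$ as in Lemma~\ref{lem:theta} below.

\emph{Gains.} The pricer receives $z$, and the auditor receives $(x^\gamma-z)_+$. The claim receives the entrywise product $-4w^\gamma\theta^\gamma$. If $\gamma=\gamma_0$, it receives in addition the tensor $G$ defined by $\ip Gy=U(y,x'^{\gamma_0'})$. The scales are those of Lemma~\ref{lem:scales}.
\end{defn}

\begin{lem}\label{lem:theta}
The point $u^*(\omega)$ is $0$ or one of the numbers $x^\gamma(\omega)$. There are explicit $\theta^\gamma(\omega)\in[0,1]$ such that, at $\omega$,
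\[
2\sum_\gamma w^\gamma\theta^\gamma\le\sum_\gamma v^\gamma
\qquad\text{and}\qquad
2\sum_\gamma w^\gamma\theta^\gamma x^\gamma=\varphi_\omega(u^*).
\]
\end{lem}

\begin{lem}\label{lem:scales}
There are explicit admissible scales with bound $5$ for the claims and bound $1$ for the auditors. For the pricer of $\gamma$, there are such scales with bound $\|\kappa\|_\gamma$ during each run at level $2H+2$.
\end{lem}

The next lemma says that the cap stays small and yet is rarely in the way. Call $\omega$ \emph{blocked} at a given time if $\kappa(\omega)<u^*(\omega)$.

\begin{lem}\label{lem:cap}
We always have $\|\kappa\|_\gamma\le3KT_0$. During any run at level $2H+1$, each $\omega$ is blocked for at most a fraction $\beta$ of the times.
\end{lem}

The \emph{penalty} of the first team at a given time is
\[
\Delta=\sum_\gamma\Big(2\ip{w^\gamma}{(x^\gamma-z)_+}+\ip{v^\gamma}z-1\Big)=\sum_\omega\varphi_\omega(z(\omega))-|\Gamma|.
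\]
In the rest of this section, a bar or the symbol $\avg$ denotes the average over all times. We write $\bar U$ for the average of $U(x^{\gamma_0},x'^{\gamma_0'})$. The penalty is large enough to pay for rounding, and small enough that no legal strategy does better than the claims.

\begin{prop}\label{prop:two}
The process satisfies
\begin{enumerate}
\item[(i)] $\dft(\bar x,\bar z)\le\bar\Delta+5K^2T_0\delta$;
\item[(ii)] $U(p,\bar x'^{\gamma_0'})\le\bar U-2\bar\Delta+5K\delta+4K\beta$ for every $p\in\NS$.
\end{enumerate}
\end{prop}

\subsection{Competing teams}

We can now prove the two main theorems.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Run the process and output $\lambda=\bar U-2\bar\Delta+2\bar\Delta'$.

On $\cX_{\gamma_0}\times\cX_{\gamma_0'}$ the product $\rho\,x\,x'$ is a probability distribution on transcripts. Replacing $V$ by $1-V$ therefore replaces $U$ by $1-U$. Apply Propositions~\ref{prop:round} and~\ref{prop:two}(i) to the second team. They give $p'\in\NS'$ such that, for every $p\in\NS$,
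\[
U(p,p')\le U(p,\bar x'^{\gamma_0'})+2\bar\Delta'+10K^2T_0\delta .
\]
By Proposition~\ref{prop:two}(ii) for the first team, the right-hand side is at most
\[
\lambda+15K^2T_0\delta+4K\beta\le\lambda+\varepsilon .
\]
Hence $\val\le\lambda+\varepsilon$. Exchanging the teams gives $p\in\NS$ with $1-U(p,p')\le1-\lambda+\varepsilon$ for every $p'\in\NS'$. Hence $\val\ge\lambda-\varepsilon$.

It remains to bound the space. The number of times is $L=T_0T^{2H+1}=(HK\varepsilon^{-1}\log N)^{O(H)}$. All the work at one time consists of sums, products, quotients and comparisons over lists of length $\mathrm{poly}(N,K)$, nested $O(H)$ deep. So $\lambda$ is computed by a uniform circuit of binary rational operations, of depth $D=L\cdot\mathrm{poly}(H,\log(NK))$.

Represent rationals exactly, as unreduced pairs of integers. An operation increases the bit length by at most a constant factor, so all integers have $N2^{O(D)}$ bits. Addition, multiplication and comparison of such integers have Boolean depth $O(D)$. We obtain a uniform Boolean circuit of depth $O(D^2)$, which can be evaluated in space $\mathrm{poly}(D)$ by Borodin's simulation of depth by space~\cite{Bor}.
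\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A verifier and an input of length $n$ define a game with $N=2^{\mathrm{poly}(n)}$. The referee uses the conditional distribution of the next questions given the transcript so far, and $V$ is the conditional probability of acceptance. On histories of probability zero these are chosen arbitrarily. Any bit of the game can be computed in polynomial space by enumerating the coins of the verifier. The parameters $H\le2kr$ and $K\le(kr)^{kr}$ are constants. Theorem~\ref{thm:alg} with $\varepsilon<(c-s)/2$ then decides the language in polynomial space.

Conversely, every language in PSPACE has a one-round protocol with one prover on each side~\cite{FK}. Use it for one first-round move of each team, send fixed questions in all other moves, and ignore their answers.
\end{proof}

The upper bound used only that $H$ is constant and $K$ is polynomial. It thus applies to every choice of $\cL$ on a constant number of moves, and to a single team, by ignoring the other. It also reaches some teams of unbounded size.

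\begin{cor}
Fix constants $r,m\ge1$. Let each team have polynomially many provers and play $r$ rounds. Impose no-signalling only on those sets $E(t_1,\dots,t_k)$ for which all $t_i$ are equal or at most $m$ of them are nonzero. The resulting class is $\mathrm{PSPACE}$.
\end{cor}

\begin{proof}
The family is closed under intersection and has polynomial size, and its chains have length at most $(m+1)r$. So $H$ is constant and $K$ is polynomial, and the proof of Theorem~\ref{thm:main} applies.
\end{proof}

Some bound on the height is necessary unless $\mathrm{PSPACE}=\mathrm{EXP}$, by~\cite{FK} for rounds and by~\cite{KRR} for coalitions. We make no claim that the dependence on $H$ in Theorem~\ref{thm:alg} is optimal.

\section{Proofs of results from Section~\ref{sec:tensors}}\label{sec:proofs1}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(i) The product $wx$ is a probability distribution on $\Omega$.

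(ii) If $x\in\cX_\gamma$, then $x_{S_i}$ is the product of the first $i$ factors, so it does not depend on $q_{E\setminus S_i}$. Conversely, suppose that $x\ge0$ has this property for every $i$ and that $x_\emptyset\equiv1$. The quotients $x_{S_i}/x_{S_{i-1}}$, replaced by any distribution where the denominator vanishes, exhibit $x$ as a plan. Thus $\cX_\gamma$ is cut out of the nonnegative tensors by some of the linear equations that define $\NS$. Its entries are products of probabilities.

(iii) Optimise the factors of $w$ from last to first.

(iv) We have $U(g,x')\le\sum\rho(\omega,\omega')g(\omega)x'(\omega')$. Sum out the turns from last to first. A turn of the second team contributes a factor $1$. In a turn of the first team, the answers are summed and the average over the questions is at most their maximum. What remains is the expression in (iii).
\end{proof}

\begin{thm*}[Theorem~\ref{thm:completion} restated]
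For every tensor $z\ge0$ there is $p\in\NS$ such that $z\le\big(\|z\|_{\gamma_*}+\sum_{\gamma\ne\gamma_*}\spr_\gamma(z)\big)p$.
\end{thm*}

\begin{proof}
All subsets of $E$ in this proof range over $\cL$. We define functions $c^S(a_S|q)\ge0$ in order of decreasing $|S|$. They may depend on all the questions. For $R\subseteq S$, the marginal $(c^S)_R$ is the sum of $c^S$ over $a_{S\setminus R}$. Start with $c^E=P^E=z$. For $S\ne E$, put
\[
f^S=\sum_{Y\supsetneq S}(c^Y)_S,\qquad P^S=\max_{q_{E\setminus S}}f^S,\qquad c^S=P^S-f^S .
\]
Then, for every $S$,
\begin{equation}\label{eq:P}
\sum_{Y\supseteq S}(c^Y)_S=P^S,\quad\text{and }P^S\text{ does not depend on }q_{E\setminus S}.
\end{equation}
Fix a default answer for each move. Let $\mathbf 1_X$ be the indicator that all moves in a set $X$, not necessarily in $\cL$, give their default answers. Define
\[
\mu(a|q)=\sum_Y c^Y(a_Y|q)\,\mathbf 1_{E\setminus Y}(a).
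\]
Clearly $\mu\ge z$, and $\mu_\emptyset$ is the constant $P^\emptyset$.

We claim that $\mu_S$ does not depend on $q_{E\setminus S}$. Fix $S$, and group the sets $Y$ according to $Y\cap S$, which lies in $\cL$. This gives
\[
\mu_S=\sum_{R\subseteq S}\nu^R\,\mathbf 1_{S\setminus R},\qquad\text{where}\quad \nu^R=\sum_{Y:\ Y\cap S=R}(c^Y)_R .
\]
For $R\subseteq S$, the same grouping in~\eqref{eq:P} yields
\[
P^R=\nu^R+\sum_{R\subsetneq R'\subseteq S}(\nu^{R'})_R .
\]
The left-hand side does not depend on $q_{E\setminus S}$. By downward induction on $R$, neither does any $\nu^R$, which proves the claim. So $p=\mu/P^\emptyset$ lies in $\NS$ and $z\le P^\emptyset p$. (If $P^\emptyset=0$, then $z=0$ and any constant strategy will do.)

It remains to bound $P^\emptyset$. For $S\subseteq Y$ and a function $g(a_Y|q_Y)$, let
\[
M_{S,Y}\,g=\max_{q_{Y\setminus S}}\sum_{a_{Y\setminus S}}g .
\]
These operators are monotone and subadditive. Let $\hat c^S=\max_{q_{E\setminus S}}c^S$, and let $\osc^S=\max_{q_{E\setminus S}}z_S-\min_{q_{E\setminus S}}z_S$. Since all $c^Y$ are nonnegative, for $S\ne E$ we have
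\[
\hat c^S=\max_{q_{E\setminus S}}f^S-\min_{q_{E\setminus S}}f^S\le\osc^S+\sum_{S\subsetneq Y\subsetneq E}M_{S,Y}\,\hat c^Y .
\]
In the same way, $P^\emptyset\le\|z\|_{\gamma_*}+\sum_{\emptyset\subsetneq Y\subsetneq E}M_{\emptyset,Y}\,\hat c^Y$. Substituting repeatedly, we find
\[
P^\emptyset\le\|z\|_{\gamma_*}+\sum_{j\ge1}\ \sum_{\emptyset\subsetneq S_1\subsetneq\dots\subsetneq S_j\subsetneq E}M_{\emptyset,S_1}M_{S_1,S_2}\cdots M_{S_{j-1},S_j}\osc^{S_j}.
\]
Consider the term of the chain $\gamma=(\emptyset,S_1,\dots,S_j,E)$. The questions attaining its maxima form a deterministic adaptive rule for the first $j$ blocks. Extend the rule to the last block in two ways, by questions that maximise $z_{S_j}$ and by questions that minimise it. This gives $w^+,w^-\in\cW_\gamma$, and the term equals $\ip{w^+}z-\ip{w^-}z\le\spr_\gamma(z)$. Each chain other than $\gamma_*$ occurs exactly once.
\end{proof}

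\begin{prop*}[Proposition~\ref{prop:round} restated]
There is $p\in\NS$ with $U(p,x')\ge U(x^{\gamma_0},x')-2\dft(x,z)$ for every $x'\in\cX_{\gamma_0'}$.
\end{prop*}

\begin{proof}
Let $d_\gamma=\|(x^\gamma-z)_+\|_\gamma$ and $e_\gamma=2d_\gamma+\|z\|_\gamma-1$. Write $e=\sum_\gamma e_\gamma=\dft(x,z)$. By Lemma~\ref{lem:basic}(i), $\ip wz\ge1-d_\gamma$ for all $w\in\cW_\gamma$. It follows that
\[
e_\gamma\ge d_\gamma\ge0,\qquad \spr_\gamma(z)\le e_\gamma,\qquad \|z\|_\gamma\le1+e_\gamma .
\]
Theorem~\ref{thm:completion} now provides $p\in\NS$ with $z\le(1+e)p$. Hence $x^{\gamma_0}-p\le(x^{\gamma_0}-z)_++e\,p$. Since $\|p\|_{\gamma_0}=1$, Lemma~\ref{lem:basic}(iv) gives
\[
U(x^{\gamma_0},x')-U(p,x')\le d_{\gamma_0}+e\le2e .\qedhere
\]
\end{proof}

\section{Proofs of results from Section~\ref{sec:learning}}\label{sec:proofs2}

We use the standard guarantee for multiplicative weights~\cite{AHK}. Suppose that there are at most $N$ choices, that the gains lie in $[-1,1]$, and that $\eta\le1/2$. Start from the uniform distribution and multiply by $1+\eta\cdot\text{gain}$ after each of $T$ steps. Then the average gain of any fixed distribution exceeds that of the algorithm by at most $\eta+\ln N/(\eta T)$. For our parameters this is at most $2\eta$.

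\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Replace the factors of $\pi^t$ by those of $\pi^*$ one at a time, from first to last. Telescoping gives
\[
\ip{g^t}{\pi^*-\pi^t}=\sum_{i\in I}\sum_h\pi^*(h)\sum_c\big(\pi_i^*(c|h)-\pi_i^t(c|h)\big)\,\ell^t(h,c).
\]
Fix $i$, $h$ and a run at level $d(i)$. By (S1) the scale $b(h)$ is constant on this run, and $\pi_i^t$ is constant on each of its steps. By (S2) the numbers $\bar\ell(h,c)/b(h)$ lie in $[-1,1]$. So the average of the innermost sum over the run is at most $2\eta\,b(h)$. By (S3), position $i$ contributes at most $2\eta B$ on average. The run in the statement is a disjoint union of runs at level $d(i)$, and $|I|\le H$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:theta}]
The function $\varphi_\omega$ is convex and piecewise linear. Its breakpoints are among the $x^\gamma(\omega)$, and it is nondecreasing beyond the last of them. This gives the first assertion. At $\omega$, put
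\[
\sigma=\sum_\gamma v^\gamma,\qquad \alpha_1=2\sum_{\gamma:\ x^\gamma>u^*}w^\gamma,\qquad \alpha_2=2\sum_{\gamma:\ x^\gamma=u^*}w^\gamma .
\]
The right derivative at $u^*$ shows that $\alpha_1\le\sigma$. If $u^*>0$, the left derivative shows that $\sigma\le\alpha_1+\alpha_2$.

Let $\theta^\gamma=1$ if $x^\gamma>u^*$, and $\theta^\gamma=0$ if $x^\gamma<u^*$. If $x^\gamma=u^*$, let $\theta^\gamma=\min(1,(\sigma-\alpha_1)/\alpha_2)$, or $0$ when $\alpha_2=0$. Then $2\sum_\gamma w^\gamma\theta^\gamma\le\sigma$, with equality if $u^*>0$. Therefore
\[
\varphi_\omega(u^*)=2\sum_\gamma w^\gamma\theta^\gamma(x^\gamma-u^*)+u^*\sigma=2\sum_\gamma w^\gamma\theta^\gamma x^\gamma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scales}]
A factor of level $d$ is constant during every run at a level greater than $d$. We use this to check (S1).

\emph{Pricers.} For a history $h$ preceding $q_{B_i}$, let
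\[
b(h)=\max_{q_{B_i}}\sum_{a_{B_i}}\cdots\max_{q_{B_j}}\sum_{a_{B_j}}\kappa ,
\]
with the earlier coordinates fixed to $h$. The cap is constant during a run at level $2H+2$, which gives (S1). The inequalities $0\le z\le\kappa$ give (S2), and Lemma~\ref{lem:basic}(iii) gives (S3).

\emph{Auditors.} For $h$ preceding $q_{B_i}$, let $b(h)=x^\gamma(h)$. The factors involved have level at most $2\iota_i-2$, so (S1) holds. The gain lies between $0$ and $x^\gamma$. The remaining factors of $x^\gamma$ and $w^\gamma$ form a probability distribution on the continuations of $(h,c)$, so (S2) holds. Finally, $\sum_h\pi^*(h)x^\gamma(h)=1$ for every $\pi^*\in\cW_\gamma$.

\emph{Claims.} For $h$ preceding $a_{B_i}$, the part $-4w^\gamma\theta^\gamma$ of the gain is covered in the same way by the scale $4w^\gamma(h)$. Its factors have level at most $2\iota_i-1$, and it contributes $4$ to (S3).

If $\gamma=\gamma_0$, we add a term $b_0(h)$ to cover $G$. Multiply the referee's factors in the turns up to $\iota_i$ by the factors of $x'^{\gamma_0'}$ in the turns before $\iota_i$. Fix the messages of the first team to $h$, and let $b_0(h)$ be the sum of this product over the earlier messages of the second team. The factors of $x'^{\gamma_0'}$ that occur have level at most $2\iota_i-2$, so (S1) holds. Bounding $V$ by $1$ and summing out the later turns gives (S2). For $\pi^*\in\cX_{\gamma_0}$, the number $\pi^*(h)b_0(h)$ is the probability that the first team sees $h$ when it plays $\pi^*$ against $x'^{\gamma_0'}$. These numbers sum to $1$, so (S3) holds with bound $5$.
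\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Fix a run at level $2H+1$. Let $\kappa_s$ be the cap during its $s$-th step and $z_s$ the average supply in that step, so that $\kappa_{s+1}=\kappa_s+z_s$. Since $z\le u^*$, at every time we have
\[
\ip{v^\gamma}z\le\sum_\omega\varphi_\omega(u^*(\omega))\le\sum_\omega\varphi_\omega(0)=2|\Gamma|\le2K .
\]
The $s$-th step is a run at level $2H+2$. Lemmas~\ref{lem:regret} and~\ref{lem:scales} for the pricer give $\|z_s\|_\gamma\le2K+\delta\|\kappa_s\|_\gamma$. Now $\|\kappa_1\|_\gamma=|A_E|/N\le1$ and $3T_0\delta\le1$. If $\|\kappa_s\|_\gamma\le3Ks$ with $s\le T_0$, then
\[
\|\kappa_{s+1}\|_\gamma\le3Ks+2K+K=3K(s+1).
\]
The first assertion follows by induction.

Fix $\omega$, and let $f_s$ be the fraction of the $s$-th step during which it is blocked. At those times $z(\omega)=\kappa_s(\omega)$, so
\[
\kappa_{s+1}(\omega)\ge(1+f_s)\,\kappa_s(\omega)\ge2^{f_s}\kappa_s(\omega).
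\]
If $s$ is the last step with $f_s>0$, then $\kappa_s(\omega)<1$, because $u^*\le1$. As $\kappa_1(\omega)=1/N$, this forces $f_1+\dots+f_{s-1}\le\log_2N$. Hence $\sum_sf_s\le1+\log_2N=\beta T_0$.
\end{proof}

\begin{prop*}[Proposition~\ref{prop:two} restated]
We have (i) $\dft(\bar x,\bar z)\le\bar\Delta+5K^2T_0\delta$, and (ii) $U(p,\bar x'^{\gamma_0'})\le\bar U-2\bar\Delta+5K\delta+4K\beta$ for every $p\in\NS$.
\end{prop*}

\begin{proof}
Bars and $\avg$ again denote averages over all times.

(i) By Lemma~\ref{lem:basic}(ii), $\bar x^\gamma\in\cX_\gamma$. Convexity of the positive part and Lemma~\ref{lem:regret} for the auditor give
\[
\|(\bar x^\gamma-\bar z)_+\|_\gamma\le\|\avg\,(x^\gamma-z)_+\|_\gamma\le\avg\ip{w^\gamma}{(x^\gamma-z)_+}+\delta .
\]
Lemmas~\ref{lem:regret} and~\ref{lem:cap} for the pricer give $\|\bar z\|_\gamma\le\avg\ip{v^\gamma}z+3KT_0\delta$. Summing over $\gamma$, the total error is at most $K(2\delta+3KT_0\delta)\le5K^2T_0\delta$.

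(ii) If $\omega$ is not blocked, then $z(\omega)=u^*(\omega)$. If it is blocked, then $0\le z(\omega)\le u^*(\omega)$, and convexity gives $\varphi_\omega(z(\omega))\le\varphi_\omega(0)$. Since $\varphi_\omega\ge0$, in both cases
\[
\varphi_\omega(z(\omega))\le\varphi_\omega(u^*(\omega))+[\omega\text{ is blocked}]\,\varphi_\omega(0).
\]
The numbers $\varphi_\omega(0)$ involve only claims and auditors, so they are constant during a run at level $2H+1$. Their sum is at most $2K$. By Lemma~\ref{lem:cap}, the last term, summed over $\omega$, has average at most $2K\beta$.

For the first term, Lemma~\ref{lem:theta} and $p\ge0$ give
\[
\sum_\omega\varphi_\omega(u^*(\omega))\le\sum_\gamma\ip{2w^\gamma\theta^\gamma}{x^\gamma-p}+\sum_\gamma\ip{v^\gamma}p .
\]
Because $p$ is no-signalling, it lies in every $\cX_\gamma$, and the last sum equals $|\Gamma|$. Therefore
\begin{equation}\label{eq:pen}
\bar\Delta\le\avg\sum_\gamma\ip{2w^\gamma\theta^\gamma}{x^\gamma-p}+2K\beta .
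\end{equation}
Finally, apply Lemma~\ref{lem:regret} to every claim, with $p$ as the comparison plan, and sum over $\gamma$:
\[
U(p,\bar x'^{\gamma_0'})-\bar U+2\avg\sum_\gamma\ip{2w^\gamma\theta^\gamma}{x^\gamma-p}\le5K\delta .
\]
Together with~\eqref{eq:pen}, this is (ii).
\end{proof}

\appendix
\section{Three provers and statistical distance}\label{app}

Theorem~\ref{thm:completion} measures signalling by adaptive interrogators. We show that statistical distance between marginals would not be enough, even for three provers and one round.

Let $m\ge2$ and $M=m^2$. The first prover is asked $g\in\mathbb Z_M$ and answers with a shift $\sigma\in\mathbb Z_m$ and a function $b:\mathbb Z_m\to\mathbb Z_M$. The other two are asked $i,j\in\mathbb Z_m$ and answer $a_2,a_3\in\mathbb Z_M$. Consider the two checks
\[
a_2=b(i)\qquad\text{and}\qquad a_3=b(j-\sigma)+g .
\]
Let $x$ be the strategy that picks $\sigma$ and $b$ uniformly and passes both checks. All its marginals are exactly no-signalling, except the one on $\{2,3\}$. That marginal is uniform conditioned on $\sigma\ne j-i$, so changing $g$ moves it by at most $1/m$ in statistical distance.

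Now let $p$ be no-signalling, and draw $g,i,j$ uniformly. Let $f_2$ and $f_3$ be the probabilities that $p$ fails the two checks. The tuple $(g,i,\sigma,b,a_2)$ is independent of $j$. So the event $j=i+\sigma$ has probability $1/m$ and is independent of the first check. By symmetry it is also independent of the second. When it occurs and both checks pass, $a_3-a_2=g$. On the other hand, $(a_2,a_3)$ is independent of $g$. Hence
\[
\frac{1-f_2-f_3}{m}\le\Pr[a_3-a_2=g]=\frac1M ,
\]
that is, $f_2+f_3\ge1-1/m$. For some questions, then, $p$ is at statistical distance at least $(1-1/m)/2$ from $x$.

An interrogator sees the problem at once. It questions provers $2$ and $3$ first and then asks $g=a_3-a_2$. Under this interrogator $x$ has mass $1-1/m+M/m>m$, whereas fixed questions give mass $1$.

\end{document}
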